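\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Graded Specht modules in the principal block]
{On the grading and the Loewy structure of Specht modules in the principal block of $F\Sigma_{3p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ have characteristic $p\geq5$. Rosas proved that a Specht module in the principal block of $F\Sigma_{3p}$ has Loewy length at most 4, with equality exactly when its partition is $p$-regular and $p$-restricted, and that for $p$-regular partitions the $\Ext^1$-quiver gives the second radical layer. We give a short proof which assumes no theorem about blocks of weight 3. It shows that the Khovanov--Lauda--Rouquier grading on the basic algebra of the block is positive and generated in degree one. We also recover Rosas's results on socles and on Loewy lengths 1, 2 and 3, and his sharp bound of 14 for the composition length.
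\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ro}, Rosas describes the Specht modules in the principal block of $F\Sigma_{3p}$, following the work of Chuang and Tan \cite{CT} in weight 2. His proofs rest on several theorems about weight 3. These include the $\Ext^1$-quiver computed by Martin and Russell \cite{MR}, the Loewy lengths of projective and induced modules found by Martin and Tan \cite{MT}, Fayers's bound on decomposition numbers \cite{F}, and the theorem of Fayers and Tan that the quiver is bipartite \cite{FT}. They are combined with a case analysis on the abacus and with computations of Mullineux symbols.

Here $F$ is a field of characteristic $p\geq5$ and $\B$ is the principal block of the symmetric group algebra $F\Sigma_{3p}$. Our aim is to prove Rosas's results on $\B$ without any of these theorems. We assume the general graded representation theory of symmetric groups and, as Rosas does, the known structure of blocks of weight at most 2.

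There are two main results in \cite{Ro}, Corollaries 5.7 and 5.24. The first says that $S^\lambda$ in $\B$ has Loewy length at most 4, with equality if and only if $\lambda$ is $p$-regular and $p$-restricted. The second says that
\[
\Ext^1(D^\lambda,D^\mu)\cong\Hom(\rad S^\lambda,D^\mu)
\]
whenever $\lambda,\mu$ are $p$-regular partitions in $\B$ and $\lambda$ does not strictly dominate $\mu$. This extends to all of $\B$ a formula of Kleshchev and Sheth \cite{KS}. We deduce both results from one statement: every non-split extension between simple $\B$-modules has degree one. Its proof treats all simple modules alike. The only combinatorial fact needed is that a partition in $\B$ has at most one removable node of each residue.

Several ingredients have appeared before. James and Mathas \cite[Corollary 2.4]{JM} reduce the decomposition numbers of $\B$ to those of $\Sigma_{3p-1}$, and Section \ref{sec:part} is a graded form of their argument. The resulting monomials are known in every weight 3 block \cite[Corollary 5.2]{T}. Martin and Russell study an extension by asking whether its restriction splits, as we do. Linear terms of graded decomposition numbers are used to find extensions in \cite{ALS}. Self-extensions are excluded in weight at most 7 in \cite{GKM}, and in general by recent work of Boehmler and Marczinzik; see \cite{BSW}, and also \cite{Mo}. We prove the case we need directly. The central element in that step is used in the same way in \cite[Proposition 3.4]{BSW}.

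Section \ref{sec:prelim} collects the background. Section \ref{sec:part} shows that the grading on $\B$ is positive, and Section \ref{sec:ext} that extensions have degree one. The two main results are Corollaries \ref{cor:length} and \ref{cor:KS}; up to that point we use only that $p$ is odd. The rest of Section \ref{sec:loewy} treats socles and the smaller Loewy lengths. Section \ref{sec:bound} bounds the composition length, and Section \ref{sec:concl} summarizes the results and comments on other blocks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and blocks}
We follow \cite{J} for the modules $S^\lambda$ and $D^\lambda$, and write \emph{regular} and \emph{restricted} for $p$-regular and $p$-restricted. The Mullineux map $m$ is defined by $D^\mu\otimes\sgn\cong D^{m(\mu)}$. Since $S^{\lambda'}\cong(S^\lambda)^*\otimes\sgn$, conjugate partitions give the same Loewy length, and $S^\lambda$ has simple socle $D^{m(\lambda')}$ when $\lambda$ is restricted.

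The node $(r,c)$ has \emph{content} $c-r$, and its \emph{residue} is its content modulo $p$. Two residues are \emph{adjacent} if they differ by $\pm1$. We write $\lambda_A$ for $\lambda$ with the node $A$ removed. If $A$ is the only removable $i$-node of $\lambda$, then $A$ is normal exactly when no addable $i$-node lies above it.

Let $c_i$ be the number of $i$-nodes of $\lambda$. These numbers determine the block of $\lambda$, and $\B$ is the block with $c_i=3$ for all $i$. The weight of $\lambda$ is
\begin{equation}\label{eq:weight}
c_0-\tfrac12\textstyle\sum_i(c_i-c_{i+1})^2,
\end{equation}
and the number of addable $i$-nodes minus the number of removable $i$-nodes is
\begin{equation}\label{eq:add}
\delta_{i0}+c_{i-1}-2c_i+c_{i+1}.
\end{equation}

\subsection{The grading and the branching rules}
By \cite{BK1}, the algebra $R_n=F\Sigma_n$ is graded, compatibly with $R_{n-1}\subset R_n$. It is generated by orthogonal idempotents $e(\mathbf i)$ of degree 0, for $\mathbf i\in(\mathbb Z/p)^n$, by nilpotent elements $y_1,\dots,y_n$ of degree 2, and by elements $\psi_1,\dots,\psi_{n-1}$. Put $e_i=\sum_{\mathbf i:\,i_n=i}e(\mathbf i)$. We use three standard consequences of the defining relations \cite{BK1,KL}.
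\begin{enumerate}
\item[(K1)] The elements $e_i$ and $y_n$ commute with each other and with $R_{n-1}$. If $T$ is the subalgebra they generate together with $R_{n-1}$, then $R_n=T+T\psi_{n-1}T$.
\item[(K2)] We have $\psi_{n-1}e(\dots,j,i)=e(\dots,i,j)\psi_{n-1}$. For $j\neq i$, the element $\psi_{n-1}^2e(\dots,j,i)$ equals $e(\dots,j,i)$ or $\pm(y_n-y_{n-1})e(\dots,j,i)$.
\item[(K3)] The nilpotent element $z_{i,n}=\sum_{\mathbf i}\sum_{r:\,i_r=i}y_re(\mathbf i)$ is central in $R_n$, and $z_{i,n}=z_{i,n-1}+y_ne_i$.
\end{enumerate}
Let $E_iM$ denote $e_iM$ as a graded $R_{n-1}$-module. The functor $E_i$ is exact, and $M=\bigoplus_iE_iM$. Its left adjoint $\Ind_i=R_ne_i\otimes_{R_{n-1}}-$ is also a right adjoint when gradings are ignored.

Each $D^\mu$ is given its self-dual grading, and $M\sh k$ denotes $M$ shifted up by $k$. A composition factor $D^\mu\sh k$ is said to have \emph{degree} $k$. We grade $S^\lambda$, of weight $w$, as the dual of the graded Specht module of \cite{BKW} shifted by $w$, and put
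\[
d_{\lambda\mu}=\textstyle\sum_k[S^\lambda:D^\mu\sh k]\,v^k .
\]

\begin{prop}[\cite{BKW,BK2,HM,KMR}]\label{prop:general}
Let $\lambda,\mu$ lie in a block of weight $w$, with $\mu$ regular.
\begin{enumerate}
\item We have $d_{\mu\mu}=1$, and $d_{\lambda\mu}=0$ unless $\mu\unrhd\lambda$. If $\lambda$ is regular, the graded multiplicity of $D^\mu$ in the projective cover $P^\lambda$ of $D^\lambda$ is $\sum_\nu d_{\nu\lambda}d_{\nu\mu}$.
\item We have $d_{\lambda'm(\mu)}(v)=v^wd_{\lambda\mu}(v^{-1})$.
\item The module $E_iS^\lambda$ has a filtration with one factor $S^{\lambda_A}\sh s$ for each removable $i$-node $A$. Here $s$ is the number of addable $i$-nodes above $A$ minus the number of removable $i$-nodes above $A$.
\item We have $E_i^rD^\mu\neq0$ if and only if $\mu$ has at least $r$ normal $i$-nodes. If it has exactly one, $C$, then $E_iD^\mu\cong D^{\mu_C}$.
\item If in addition $\mu_C$ has no removable $i$-node and exactly two addable $i$-nodes, then $\Ind_iD^{\mu_C}$ has simple head $D^\mu$ and simple socle $D^\mu\sh2$.
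\end{enumerate}
\end{prop}

Part (2) is the graded form of $S^{\lambda'}\cong(S^\lambda)^*\otimes\sgn$. Parts (4) and (5) are cases of Kleshchev's branching rules, with the shifts given in \cite{BK2}.

\subsection{Positive blocks}
Call a block \emph{positive} if $d_{\lambda\mu}\in v\mathbb N[v]$ for all $\lambda\neq\mu$ in it. An \emph{extension of degree $k$} is an exact sequence of graded modules
\[
0\to D^\mu\sh k\to M\to D^\lambda\to0 .
\]
The ungraded space $\Ext^1(D^\lambda,D^\mu)$ is the direct sum over $k$ of the spaces of such extensions. For regular $\lambda,\mu$, let $a_{\lambda\mu}$ be the coefficient of $v$ in $d_{\lambda\mu}+d_{\mu\lambda}$. The next lemma is standard.

\begin{lem}\label{lem:positive}
Let $B$ be a positive block of weight $w$ and $M$ a graded $B$-module.
\begin{enumerate}
\item The composition factors of $M$ of degree at least $k$ form a submodule $M^{\geq k}$, and $M^{\geq k}/M^{\geq k+1}$ is semisimple. In particular, the factors of largest degree lie in the socle.
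\item The factors of $S^\lambda$ have degrees between $0$ and $w$. Degree $0$ occurs if and only if $\lambda$ is regular, and degree $w$ if and only if $\lambda$ is restricted. Each of these two degrees occurs at most once.
\item Extensions of degree at most $0$ split, and those of degree $1$ form a space of dimension $a_{\lambda\mu}$.
\item Suppose that all extensions of degree at least $2$ in $B$ split. If the head of $M$ has degree $0$, then $\rad^kM=M^{\geq k}$ for all $k\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) follows from Proposition \ref{prop:general}(1),(2). For the others, let $P=\bigoplus_\lambda P^\lambda$ and pass to the basic algebra $\Gamma=\End(P)^{\mathrm{op}}$ by the equivalence $\Hom(P,-)$. This sends $D^\mu\sh k$ to a one-dimensional module in degree $k$. The $(\lambda,\mu)$ component of $\Gamma$ has graded dimension
\[
\textstyle\sum_\nu d_{\nu\lambda}d_{\nu\mu}=\delta_{\lambda\mu}+a_{\lambda\mu}v+\text{higher terms}.
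\]
So $\Gamma$ is non-negatively graded, with radical $J=\Gamma_{>0}$. This gives (1). It also gives (3), since extensions of degree $k$ are dual to the degree $k$ part of $J/J^2$. In (4), the space $J/J^2$ lies in degree 1, so $J^k=\Gamma_{\geq k}$. As $M=\Gamma M_0$, we obtain $J^kM=M_{\geq k}$.
\end{proof}

\subsection{Blocks of weight at most 2}

\begin{prop}[\cite{Ri,S,CT}]\label{prop:w2}
Let $B$ be a block of weight $w\leq2$.
\begin{enumerate}
\item $B$ is positive, and each non-zero $d_{\lambda\mu}$ is a power of $v$.
\item We have $\dim\Ext^1(D^\lambda,D^\mu)=a_{\lambda\mu}$. By Lemma \ref{lem:positive}(3), all extensions of degree at least 2 therefore split.
\item A Specht module in $B$ has at most one factor of degree 1 if $w=1$, and at most three if $w=2$.
\end{enumerate}
\end{prop}

For $w\leq1$ this is the familiar description of a simple algebra or a Brauer line. For $w=2$, Richards \cite[Theorem 4.4]{Ri} divides the partitions into dominance chains according to an integer $\partial\geq0$. There are two chains with $\partial=0$ and at most one for each other value, and $m(\mu)'$ comes directly below $\mu$ in its chain. Apart from $\mu$ and $m(\mu)'$, the $\lambda$ with $d_{\lambda\mu}\neq0$ are those satisfying
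\[
\mu\rhd\lambda\rhd m(\mu)'\quad\text{and}\quad|\partial\lambda-\partial\mu|=1,
\]
and for these $d_{\lambda\mu}=v$; see \cite[Section 2.4]{ALS} for the graded statement. For fixed $\lambda$, each chain contains at most one such $\mu$, which gives (3). By \cite[Theorem I]{S} and \cite[Theorem 6.1]{CT}, the regular pairs of this kind are exactly the edges of the $\Ext^1$-quiver, and each edge is simple. This is (2).

\section{Partitions and decomposition numbers in the principal block}\label{sec:part}

We begin with a reduction which holds in any block.

\begin{lem}\label{lem:reduce}
Suppose that $\lambda$ has exactly one removable $i$-node $A$, and that $s$ addable $i$-nodes lie above it. Then $E_iS^\lambda\cong S^{\lambda_A}\sh s$. Moreover, $E_i$ gives a bijection from the composition factors of $S^\lambda$ which it does not kill to the composition factors of $S^{\lambda_A}\sh s$.
\end{lem}

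\begin{proof}
The isomorphism is Proposition \ref{prop:general}(3). Since $\lambda_A$ has no removable $i$-node, $E_i^2S^\lambda=0$. By Proposition \ref{prop:general}(4), the exact functor $E_i$ takes each composition factor of $S^\lambda$ to zero or to a simple module.
\end{proof}

\begin{lem}\label{lem:nodes}
A partition $\lambda$ in $\B$ has at most one removable $i$-node. If it has one, $A$, then $\lambda_A$ has weight $2-\delta_{i0}$, no removable $i$-node, and $2+\delta_{i0}$ addable $i$-nodes.
\end{lem}

\begin{proof}
By \eqref{eq:weight}, removing $r$ nodes of residue $i$ leaves a partition of weight $3-r\delta_{i0}-r^2$. Hence $r\leq1$. The addable nodes are counted by \eqref{eq:add}.
\end{proof}

Thus $E_i^2$ kills every $\B$-module. If $D^\mu$ lies in $\B$ and $E_iD^\mu\neq0$, then $E_iD^\mu=D^{\mu_C}$ is a simple module of weight at most 2, and $\mu$ is recovered from $\mu_C$ by adding the highest addable $i$-node. For such $\mu$, Lemma \ref{lem:reduce} gives
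\begin{equation}\label{eq:reduce}
d_{\lambda\mu}=v^s\,d_{\lambda_A\mu_C}
\end{equation}
if $\lambda$ has a removable $i$-node $A$. If it has none, then $d_{\lambda\mu}=0$.

\begin{prop}\label{prop:positive}
The block $\B$ is positive, and each non-zero $d_{\lambda\mu}$ in $\B$ is a power of $v$.
\end{prop}

\begin{proof}
Suppose that $d_{\lambda\mu}\neq0$, and choose $i$ with $E_iD^\mu\neq0$. By \eqref{eq:reduce} and Proposition \ref{prop:w2}(1), $d_{\lambda\mu}=v^k$ with $k\geq0$. If $k=0$, then $s=0$ and $\lambda_A=\mu_C$. Both $A$ and $C$ are then the highest addable $i$-node of this partition, so $\lambda=\mu$.
\end{proof}

\section{Extensions of simple modules in the principal block}\label{sec:ext}

The following theorem takes the place of the explicit $\Ext^1$-quiver.

\begin{thm}\label{thm:ext}
Every extension of degree at least 2 in $\B$ splits. Consequently $\dim\Ext^1(D^\lambda,D^\mu)=a_{\lambda\mu}$ for all regular $\lambda,\mu$ in $\B$.
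\end{thm}

\begin{proof}
Suppose that $M$ is a non-split extension with socle $Y=D^\mu\sh k$ and head $D^\lambda$, where $k\geq2$. For every $i$, the modules $E_iD^\lambda$ and $E_iD^\mu$ are zero or unshifted simple modules of weight at most 2. By Proposition \ref{prop:w2}(2), $M$ is semisimple over $R_{n-1}$, where $n=3p$.

Let $i$ be any residue with $E_iD^\lambda\neq0$, and write $e_iM=L\oplus e_iY$ with $L\cong E_iD^\lambda$. Since $Y$ is the only maximal submodule of $M$, we have $M=R_nL$.

\medskip\noindent\textbf{Step 1.} We show that $e_iY=0$. Suppose not. As $E_i^2M=0$, (K2) shows that $e_i\psi_{n-1}e_i$ kills $M$. So (K1) gives
\[
e_iM=e_iR_ne_iL=\textstyle\sum_{a\geq0}y_n^aL,
\]
and therefore $y_ne_iM\neq0$. The element $z_{i,n-1}$ is central and nilpotent in $R_{n-1}$, so it kills the semisimple $R_{n-1}$-module $M$. By (K3), $y_ne_i$ acts on $M$ as $z_{i,n}$. It is thus a non-zero nilpotent $R_n$-endomorphism, and its kernel and image must both be $Y$. It follows that $Y\subseteq e_iM$ and $\lambda=\mu$. Hence $M=e_iM$, and so $\psi_{n-1}$ kills $M$.

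Now take $0\neq x\in L$ fixed by some $e(\dots,j,i)$. We have $j\neq i$ because $E_i^2M=0$. By (K2), $\psi_{n-1}^2x$ is $x$ or $\pm(y_nx-y_{n-1}x)$. Neither is zero, since $0\neq y_nx\in Y$ and $y_{n-1}x\in L$. This is a contradiction.

\medskip\noindent\textbf{Step 2.} By Step 1, no $E_i$ is non-zero on both $D^\lambda$ and $D^\mu$. In particular $\lambda\neq\mu$, and $E_0$ kills one of the two modules. Replacing $M$ by $M^*\sh k$ interchanges $\lambda$ and $\mu$, so we may assume that $E_0D^\lambda=0$. Choose $i$ and $L$ as above; then $i\neq0$.

By Lemma \ref{lem:nodes} and Proposition \ref{prop:general}(5), $\Ind_iL$ has simple socle $D^\lambda\sh2$. Since $\B$ is positive, this is its only composition factor of degree at least 2, by Lemma \ref{lem:positive}(1). But $M=R_nL$ is a quotient of $\Ind_iL$, so $D^\mu\sh k$ is such a factor. This contradicts $\lambda\neq\mu$.

The dimension formula now follows from Lemma \ref{lem:positive}(3).
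\end{proof}

\section{Loewy lengths and radical layers}\label{sec:loewy}

\subsection{The main results}

\begin{thm}\label{thm:radical}
If $\lambda$ is a regular partition in $\B$, then $\rad^kS^\lambda/\rad^{k+1}S^\lambda$ is the direct sum of the $D^\mu$ with $d_{\lambda\mu}=v^k$.
\end{thm}

\begin{proof}
The head of $S^\lambda$ is $D^\lambda$, in degree 0. Lemma \ref{lem:positive}(4) applies by Proposition \ref{prop:positive} and Theorem \ref{thm:ext}.
\end{proof}

\begin{cor}\label{cor:length}
Every Specht module $S^\lambda$ in $\B$ has Loewy length at most 4. Equality holds if and only if $\lambda$ is regular and restricted.
\end{cor}

\begin{proof}
By Lemma \ref{lem:positive}(1),(2), the Loewy length is at most 4, and equality requires factors of degrees 0 and 3. These both occur exactly when $\lambda$ is regular and restricted. In that case $\rad^3S^\lambda\neq0$ by Theorem \ref{thm:radical}.
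\end{proof}

\begin{cor}\label{cor:KS}
Let $\lambda,\mu$ be regular partitions in $\B$ such that $\lambda$ does not strictly dominate $\mu$. Then $\Ext^1(D^\lambda,D^\mu)\cong\Hom(\rad S^\lambda,D^\mu)$.
\end{cor}

\begin{proof}
Here $d_{\mu\lambda}$ is 0 or 1. By Theorems \ref{thm:ext} and \ref{thm:radical}, the dimension of each side is the coefficient of $v$ in $d_{\lambda\mu}$.
\end{proof}

\begin{cor}\label{cor:mull}
If $\lambda$ in $\B$ is regular and restricted, then $\Ext^1(D^\lambda,D^{m(\lambda')})=0$.
\end{cor}

\begin{proof}
Put $\mu=m(\lambda')$. Proposition \ref{prop:general}(1),(2) gives $d_{\lambda\mu}=v^3$, and hence $d_{\mu\lambda}=0$. So $a_{\lambda\mu}=0$.
\end{proof}

\subsection{The socles}

\begin{lem}\label{lem:socle}
Let $\lambda\neq(2p,p)$ be a regular partition in $\B$. Let $A$ be its lowest removable node, of residue $i$, and let $s$ be as in Lemma \ref{lem:reduce}. Then every simple submodule of $S^\lambda$ has degree $s+h$, where $h$ is the largest degree of a factor of $S^{\lambda_A}$. If $\lambda\neq(3p),(p^3)$, then $s=1+\delta_{i0}$.
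\end{lem}

\begin{proof}
We first show that $E_i$ kills no simple submodule of $S^\lambda$. For $(3p)$ and $(p^3)$ this is clear, as $A$ is the only removable node. Otherwise $p$ does not divide the last part of $\lambda$, so the addable node at the foot of the first column is not an $i$-node. Then $A$ is the lowest addable $i$-node of $\lambda_A$, and $s=1+\delta_{i0}$ by Lemma \ref{lem:nodes}. By the classical branching theorem \cite[17.14]{J}, $S^\lambda$ embeds in $\Ind_iS^{\lambda_A}$, and the claim follows by adjunction.

A simple submodule of $S^\lambda$ of degree $k$ thus gives one of $S^{\lambda_A}$ of degree $k-s$. It remains to see that the socle of $S^{\lambda_A}$ lies in a single degree, which must then be $h$. If $\lambda_A$ is restricted, the socle is simple. If not, only degrees 0 and 1 can occur, and a factor of degree 0 is the simple head.
\end{proof}

By Theorem \ref{thm:radical}, for these $\lambda$ the Loewy length is $1+s+h$ and the socle is the last non-zero term of the radical series.

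\subsection{The smaller Loewy lengths}
We use Carter's criterion \cite[7.3.23]{JK}: for regular $\nu$, the module $S^\nu$ is irreducible if and only if the $p$-adic valuation of the hook lengths is constant down each column.

\begin{lem}\label{lem:carter}
Let $\nu=\lambda_A$ be regular of weight 2, where $\lambda$ lies in $\B$. If $\nu$ is not a hook, then $S^\nu$ is irreducible exactly when $\nu=(2p-1,p)$.
\end{lem}

\begin{proof}
Exactly two hook lengths of $\nu$ are divisible by $p$ \cite[2.7.40]{JK}. If $S^\nu$ is irreducible, they fill two columns of length 1 or one column of length 2. In the first case, $\nu$ is its core with $2p$ nodes added to the first row. The core has only one $0$-node, so it is a hook, and then so is $\nu$. In the second case $\nu_1+1\geq2p$ and $\nu_2\geq p$, so $\nu=(2p-1,p)$. This partition satisfies the criterion.
\end{proof}

\begin{thm}\label{thm:short}
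Let $\lambda$ lie in $\B$. Then $S^\lambda$ is irreducible exactly when $\lambda$ is $(3p)$ or $(1^{3p})$. It has Loewy length 2 exactly when $\lambda$ is any other hook, or one of $(2p,p)$, $(2p-1,p+1)$ and their conjugates.
\end{thm}

\begin{proof}
For hooks this is Peel's theorem \cite{P}, so assume that $\lambda$ is not a hook. Suppose that $\lambda$ has $p$ rows of equal length $c$ and $p$ columns of equal length $r$. These rows and columns do not meet, since $p^2>3p$, and so they avoid the node $(1,1)$. Hence $p(c+r)<3p$ and $c=r=1$. Deleting them leaves a partition of $p$ with empty core. That is a hook, and so $\lambda$ is a hook, a contradiction. After conjugating, we may therefore assume that $\lambda$ is regular.

For $\lambda=(p^3)$, the partition $\lambda_A=(p,p,p-1)$ is restricted of weight 2, so the Loewy length is 3. For $\lambda=(2p,p)$, both removable nodes are normal. Neither $(2p-1,p)$ nor $(2p,p-1)$ is restricted, and $S^{(2p,p-1)}$ is reducible by Lemma \ref{lem:carter}. By Lemma \ref{lem:reduce} the degrees in $S^\lambda$ are 0 and 1, so the Loewy length is 2.

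For all other $\lambda$, Lemma \ref{lem:socle} gives Loewy length $2+\delta_{i0}+h$. This equals 2 exactly when $i\neq0$ and $S^{\lambda_A}=D^{\lambda_A}$. If $i\neq0$, then $A\neq(2,2)$, so $\lambda_A$ is not a hook. By Lemma \ref{lem:carter} the condition becomes $\lambda_A=(2p-1,p)$, that is, $\lambda=(2p-1,p+1)$.
\end{proof}

\section{The bound on the composition lengths}\label{sec:bound}

Conjugation interchanges degrees 1 and 2, so it is enough to count factors of degree 1. Fix $\lambda$ in $\B$, and let $N=N(\lambda)$ be the set of residues of its normal nodes. Put
\[
X=\{\mu: d_{\lambda\mu}=v\},\qquad X_i=\{\mu\in X: i\in N(\mu)\}.
\]
Then $X=\bigcup_iX_i$, and $X_i$ is empty unless $\lambda$ has a removable $i$-node.

We use the abacus with beads at the integers $\lambda_r-r$ for $r\geq1$, and identify residues with $0,\dots,p-1$. Runner $i$ consists of the positions congruent to $i$. A removable node of content $c$ is a bead at $c$ with a gap at $c-1$, and an addable node is the reverse. Since the core is empty, each runner has as many non-negative beads as negative gaps. The non-negative beads correspond to the diagonal nodes, so there are at most three. For $0\leq a<b<c<p$, let $[a,b,c]$ be the partition with non-negative beads $a,b,c$ and negative gaps $a-p,b-p,c-p$.

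\begin{lem}\label{lem:count}
The following hold.
\begin{enumerate}
\item For $t\in N$ we have $|X_t|\leq3$, and $|X_t|\leq1$ if $t=0$.
\item For $u\notin N$, the set $X_u$ has at most one element, obtained from $\lambda$ by moving a $u$-node. Also $X_u\subseteq X_t$ for every $t\in N$ not adjacent to $u$.
\item Let $t,t'\in N$ be distinct, non-zero and non-adjacent, and let $\nu$ be $\lambda$ with these two normal nodes removed. If $\nu$ is restricted, then $X_t\cap X_{t'}\neq\emptyset$. This applies whenever $\lambda=[a,b,c]$.
\item We have $|N|\leq3$. If $N=\{a<b<c\}$, then $\lambda=[a,b,c]$, and $a,b,c$ are non-zero and pairwise non-adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \eqref{eq:reduce} with $s=0$, and Proposition \ref{prop:w2}(3).

(2) Here $s\geq1$ in \eqref{eq:reduce}, so $d_{\lambda\mu}=v$ forces $\mu_C=\lambda_A$. Moving a $u$-node does not change the addable or removable $t$-nodes.

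(3) By \eqref{eq:weight}, $\nu$ has weight 1, so $S^\nu$ has a factor of degree 1. By two applications of Lemma \ref{lem:reduce}, this factor is $E_{t'}E_tD^\mu$ for some $\mu\in X_t$. As $t$ and $t'$ are not adjacent, $\mu$ has a normal $t'$-node too. If $\lambda=[a,b,c]$, then $\nu_1\leq p$ and $p\nmid|\nu|$, so $\nu$ is restricted.

(4) Suppose that runner $t$ has no non-negative bead and that $\lambda$ has a removable $t$-node. Then runner $t-1$ has a negative gap, hence a non-negative bead, and this bead gives an addable $t$-node above the removable one. So every runner in $N$ has a non-negative bead. Hence $|N|\leq3$, and equality forces $\lambda=[a,b,c]$ because the weight is 3.

In $[a,b,c]$, a removable $0$-node requires a gap at $-1$. There is then a bead at $p-1$, which gives a higher addable $0$-node. So $0\notin N$. If $t-1$ and $t$ both lay in $\{a,b,c\}$, their runners would be identical and there would be no removable $t$-node.
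\end{proof}

\begin{prop}\label{prop:six}
For every $\lambda$ in $\B$ we have $|X|\leq6$.
\end{prop}

\begin{proof}
We refer to the parts of Lemma \ref{lem:count} by number. A partition with at most three diagonal nodes has at most six removable nodes, so (2) settles the case $N=\emptyset$. If $|N|=1$, then $|X|\leq3+2$ by (1) and (2).

If $N=\{a,b,c\}$, then $X=X_a\cup X_b\cup X_c$ by (2). These sets meet pairwise, by (3) and (4). No $\mu$ lies in all three, since (4) would give $\mu=[a,b,c]=\lambda$. So $|X|\leq9-3$.

Finally let $N=\{t<t'\}$, and suppose that $|X|\geq7$. Two residues have at most one common neighbour. By (1) and (2), such a neighbour $u$ exists, $t\neq0$, and $X_t,X_{t'},X_u$ are non-empty and pairwise disjoint. As $p\geq5$, the residues $t,t'$ are not adjacent, so the partition $\nu$ of (3) is not restricted. Having weight 1, it is its core with $p$ nodes added to the first row.

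That core has non-negative beads $t-1,t'-1$ and negative gaps $t-p,t'-p$. So $\lambda$ has non-negative beads $t,t'+p$ and the same negative gaps. It has no removable $0$-node, so $u\neq0$ and $u=t+1=t'-1$. The element of $X_u$ then has non-negative beads $t+1,t'+p$. Its first row ends in a normal $t'$-node, so it lies in $X_{t'}$, a contradiction.
\end{proof}

\begin{thm}\label{thm:14}
A Specht module $S^\lambda$ in $\B$ has at most 14 composition factors, and at most 13 unless $\lambda$ is regular and restricted. The value 14 is attained for every $p\geq5$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:six} for $\lambda$ and $\lambda'$, and Proposition \ref{prop:general}(2), there are at most six factors in each of degrees 1 and 2. Lemma \ref{lem:positive}(2) gives both bounds.

For sharpness, put $x=(p-1)/2$ and $\lambda=[x-2,x,x+2]$, which is $(5,4,3,2,1)$ when $p=5$. This partition is self-conjugate, regular and restricted, so it suffices to find six elements of $X$. Five are listed below.
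\[
\begin{array}{l|l|l}
\text{residues}&\mu\quad(p\geq7)&\mu\quad(p=5)\\ \hline
x-1&[x-1,x,x+2]&(5,4^2,2)\\
x+1&[x-2,x+1,x+2]&(5^2,3,1^2)\\
x+3&[x-2,x,x+3]&(6,4,2^2,1)\\
x,\ x-1,\ x+1,\ x&[x,x+1,x+2]&(5^3)\\
x+2,\ x+1,\ x+3,\ x+2&[x-2,x+2,x+3]&(6^2,1^3)
\end{array}
\]
In each row, remove nodes of the listed residues in turn from both $\lambda$ and $\mu$. At each step, each partition has exactly one removable node of the required residue. This node is normal, except at the last step for $\lambda$, where $s=1$. The two sequences end at the same partition. At each step the larger partition in the sequence for $\mu$ is determined by the smaller one, since a simple module is determined by the socle of a non-zero $i$-restriction. So Lemma \ref{lem:reduce} gives $d_{\lambda\mu}=v$.

None of these five partitions has removable nodes of both residues $x$ and $x+2$. Lemma \ref{lem:count}(3) therefore supplies a sixth element, in $X_x\cap X_{x+2}$.
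\end{proof}

\section{Conclusion and further questions}\label{sec:concl}

The results of \cite{Ro} proved above may be collected as follows.

\begin{prop}
Let $\lambda$ be a partition in $\B$.
\begin{enumerate}
\item The Loewy length of $S^\lambda$ is 4 if $\lambda$ is regular and restricted, is 1 or 2 in the cases of Theorem \ref{thm:short}, and is 3 otherwise.
\item If $\lambda,\mu$ are regular and $\lambda$ does not strictly dominate $\mu$, then $\Ext^1(D^\lambda,D^\mu)\cong\Hom(\rad S^\lambda,D^\mu)$.
\item If $\lambda$ is regular, the socle of $S^\lambda$ is the last non-zero term of its radical series. If $\lambda$ is also restricted, the head does not extend the socle.
\item The composition length of $S^\lambda$ is at most 14. This value is attained, and only when $\lambda$ is regular and restricted.
\end{enumerate}
\end{prop}

Rosas also shows that, in any block of weight 3, a regular and restricted partition gives Loewy length 4 \cite[Theorem 5.1]{Ro}. We have reproved this only for $\B$. The converse, which he leaves open for other blocks, follows from published results. Every weight 3 block is positive for $p\geq5$, by \cite{F} and \cite{BK2} (see \cite[Section 2.4]{ALS}). Lemma \ref{lem:positive}(1),(2) then bounds the Loewy length by 4, and by 3 unless the partition is regular and restricted.

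We do not know whether Theorem \ref{thm:ext} holds in every weight 3 block. If it does, Theorem \ref{thm:radical} and its corollaries extend with the same proofs. Our argument uses that each $E_iD^\mu$ is simple or zero, and this fails in the other blocks of weight 3.

\end{document}
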